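\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\bG{\mathbf{G}}
\def\bT{\mathbf{T}}
\def\bP{\mathbf{P}}
\def\bQ{\mathbf{Q}}
\def\bL{\mathbf{L}}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\cU{\mathcal{U}}
\def\cR{\mathcal{R}}
\def\cQ{\mathcal{Q}}
\def\fg{\mathfrak{g}}
\def\ft{\mathfrak{t}}
\def\fv{\mathfrak{v}}
\def\fn{\mathfrak{n}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Intersecting families in groups of Lie type]{Intersecting families of maximum size in finite groups of Lie type}
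\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group of Lie type over $\F_q$ and let $P$ be a parabolic subgroup. A subset of $G$ is an intersecting family if any two of its elements agree on some point of $G/P$. We prove that, when $q$ is large in terms of the rank, an intersecting family has at most $|P|$ elements. This holds for every type, every characteristic and every $P$. If $G$ is untwisted and $q$ is also coprime to the order of the Weyl group, we prove that the families of maximum size are exactly the cosets of the parabolic subgroups whose Levi complements are conjugate to those of $P$. Moreover, every intersecting family then has all but $q^{-1/2+o(1)}|P|$ of its elements in one such coset.
\end{abstract}

\maketitle

\section{Introduction}

A collection of $k$-subsets of an $n$-set is \emph{intersecting} if no two of its members are disjoint. For $n>2k$, the Erd\H{o}s-Ko-Rado (EKR) theorem \cite{ekr} bounds the size of such a collection by $\binom{n-1}{k-1}$, and the bound is attained only by collections with a common point. This paper concerns the analogous statement for permutation groups.

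Let a finite group $G$ act transitively on a set. An element of $G$ without fixed points is a \emph{derangement}. Two subsets $A,B\subseteq G$ are \emph{cross-intersecting} if $y^{-1}x$ is not a derangement for any $x\in A$ and $y\in B$, and $S$ is an \emph{intersecting family} if $S,S$ are cross-intersecting. Cosets of point stabilizers are the obvious examples. There are three basic problems.
\begin{enumerate}[I]
\item (Upper Bound) Can an intersecting family be larger than a point stabilizer?
\item (Characterization) Which intersecting families have maximum size?
\item (Stability) Must a large intersecting family resemble one of maximum size?
\end{enumerate}

For the symmetric group these were solved by Deza and Frankl \cite{DF}, by Cameron and Ku \cite{CK} and Larose and Malvenuto \cite{LM}, and by Ellis \cite{Ellis}, respectively. Groups of Lie type have been treated one family at a time. Meagher and Spiga \cite{MS1,MS2} solved Problems I and II for $PGL(2,q)$ and $PGL(3,q)$ acting on projective points, and Spiga \cite{Spiga} did so for $PGL(n,q)$. Long, Plaza, Sin and Xiang \cite{LPSX} solved Problem II for $PSL(2,q)$, $q$ odd, by means of hypergeometric sums, and conjectured a stability theorem like that of Plaza \cite{Plaza} for $PGL(2,q)$. Meagher, Spiga and Tiep \cite{MST} solved Problem I for all $2$-transitive groups, using the character tables of the groups $PSU(3,q)$ and the Suzuki and small Ree groups; see also \cite{MSin}. Ernst and Schmidt \cite{ES} solved Problem I for $GL(n,q)$ acting on $t$-subspaces, when $n$ is large compared with $t$.

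Projective spaces and Grassmannians are coset spaces of parabolic subgroups. So are the flags of a given type in a vector space, the totally singular subspaces of a given type in a polar space, and the natural geometries of the exceptional groups. In this paper we treat all of these actions at once, over large fields.

Throughout, $\bG$ is a simple, simply connected algebraic group of rank $r$ in characteristic $p$, with Weyl group $W$. We let $F$ be a Steinberg endomorphism of $\bG$ with parameter $q$, and put $G=\bG^F$. (For the Suzuki and Ree groups, $q^2$ is the order of the field.) Further, $\bP$ is a proper $F$-stable parabolic subgroup, $P=\bP^F$, and $G$ acts on $G/P$.

\begin{theorem}\label{thm_bound}
If $q$ is sufficiently large in terms of $r$, then every intersecting family in $G$ has at most $|P|$ elements.
\end{theorem}

We say that $Q=\bQ^F$ is \emph{associated} with $P$ if $\bQ$ is an $F$-stable parabolic subgroup whose $F$-stable Levi complements are $G$-conjugate to those of $\bP$. Then $|Q|=|P|$, and the cosets of $Q$ are intersecting families (Lemma \ref{lem_fix}).

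\begin{theorem}\label{thm_char}
Suppose that $G$ is untwisted, that $p\nmid |W|$, and that $q$ is sufficiently large in terms of $r$. Then the intersecting families of maximum size in $G$ are exactly the cosets of the parabolic subgroups associated with $P$.
\end{theorem}

For $SL(n,q)$ the associated subgroups are obtained by permuting the block sizes of $P$, which explains the hyperplane stabilizers in \cite{MS2,Spiga}. If $P$ is a Borel subgroup, or if $P$ is maximal and $-1\in W$, then they are all conjugate to $P$, and only cosets of point stabilizers occur. For $SL(2,q)$ the condition $p\nmid|W|$ says that $q$ is odd. Theorem \ref{thm_char} follows at once from the next theorem.

\begin{theorem}\label{thm_stab}
Let $\varepsilon>0$. Suppose that $G$ is untwisted, that $p\nmid |W|$, and that $q$ is sufficiently large in terms of $r$ and $\varepsilon$. Let $S$ be an intersecting family in $G$.
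\begin{enumerate}
\item There is a coset $gQ$, with $Q$ associated with $P$, such that $|S\setminus gQ|\le q^{-1/2+\varepsilon}|P|$.
\item If $|S|\ge (1-1/|W|+\varepsilon)|P|$, then $S$ is contained in such a coset.
\end{enumerate}
\end{theorem}

The exponent $1/2$ cannot be improved in general: $SL(2,\sqrt q)$ is an intersecting family in $SL(2,q)$ of size about $q^{-1/2}|P|$, and it meets each coset of a Borel subgroup in at most $q$ elements. Part (2) extends to all ranks the statement conjectured in \cite{LPSX}. Since the center of $G$ acts trivially, all three theorems also hold for the simple group $G/Z(G)$. By considering cosets of this group, as in \cite{MST}, one sees that the bound of Theorem \ref{thm_bound} passes to every permutation group containing it.

The usual approach to Problem I is a weighted ratio bound \cite{EFP,MST,ES}, which needs explicit weights and detailed character values. We work on the dual side, with class functions that vanish on derangements, and we use only the formal properties of Deligne-Lusztig characters. The key point is a divisibility property of their degree polynomials (Lemma \ref{lem_gap}). For Problems II and III we do not compute the rank of a derangement matrix. Instead we show that a large intersecting family gives rise to two large algebraic varieties whose rational points are cross-intersecting. This step combines Karatsuba's method of high moments \cite{Kar} with the idea, due to Xu and Larsen \cite{Xu}, of stratifying a family of sums by means of its moments. We then classify such pairs of varieties. That classification is a nonlinear relative of Gerstenhaber's theorem on spaces of nilpotent matrices; see \cite{DKK,dSP} for linear results of this kind.

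Section 2 collects the background. Theorem \ref{thm_bound} is proved in Section 3. In Section 4 we study the distribution of $y^{-1}x$ over two large cross-intersecting sets, and in Section 5 we classify the pairs of varieties just mentioned. Section 6 contains the proof of Theorem \ref{thm_stab}, and Section 7 some open problems.

\section{Background}

We use \cite{MT} for algebraic groups, and \cite{DL,DM} for Deligne-Lusztig theory.

\subsection{The group $G$ and its derangements}

Let $k=\overline{\F}_p$. Fix an $F$-stable maximal torus $\bT$ in an $F$-stable Borel subgroup of $\bP$, and let $\bL$ be the Levi complement of $\bP$ containing $\bT$. Let $\Lambda$ be the character group of $\bT$, let $\Phi\supseteq\Phi_L$ be the root systems of $\bG$ and $\bL$, and let $W_L$ be the Weyl group of $\bL$. Put $d=\dim\bG/\bP$. Note that $2\dim\bP=\dim\bG+\dim\bL$.

The map $F$ acts on the Euclidean space $V=\Lambda\otimes\R$ as $q\sigma$, where $\sigma$ is an isometry of finite order normalizing $W$. The group $G$ is untwisted if $\sigma=1$. There are finitely many triples $(\Phi,\sigma,\Phi_L)$ of rank $r$, so we fix one. We always assume that $q$ is large, and implied constants never depend on $p$ or $q$.

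For $w\in W\sigma$, the endomorphism $qw$ of $\Lambda$ defines an endomorphism $F_w$ of $\bT$. Its group of fixed points $T_w$ is conjugate in $\bG$ to a maximal torus of $G$, and we identify the two. For $t\in\bT$ let $\Phi_t=\{\alpha\in\Phi:\alpha(t)=1\}$, and let $W_t$ be the Weyl group of $\Phi_t$. As $\bG$ is simply connected, $C_{\bG}(t)$ is connected and $W_t$ is the stabilizer of $t$ in $W$. Hence the semisimple classes of $G$ correspond to the $W$-orbits on $\bigcup_w T_w$, and an element $t\in T_w$ lies in $T_{w'}$ if and only if $w'\in W_tw$. If $t\in T_w$ is regular, that is, $\Phi_t=\emptyset$, we call the $W$-class of $w$ the \emph{type} of $t$ and of its conjugates.

Choose a $\sigma$-fixed vector $v_0\in V$ with stabilizer $W_L$, and define
\[
\cN:=\{w\in W\sigma : w \text{ fixes a vector in } Wv_0\}.
\]
This is the set of $W$-conjugates of the elements of $W_L\sigma$.

\begin{lemma}\label{lem_fix}
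Let $g\in G$ have semisimple part conjugate to $t\in T_w$. Then $g$ fixes a point of $G/P$ if and only if $W_tw$ meets $\cN$. In particular, associated parabolic subgroups give the same derangements.
\end{lemma}

\begin{proof}
Let $g=su$ be the Jordan decomposition. If $g\in P$, then $s\in P$. Conversely, if $s\in P$, then $\bP\cap C_{\bG}(s)$ is an $F$-stable parabolic subgroup of $C_{\bG}(s)$. It contains a Sylow $p$-subgroup of $C_G(s)$, so a conjugate of $g$ lies in $P$. Finally, $s$ is conjugate into $P$ if and only if it is conjugate into a maximal torus of $\bL^F$, and these tori are the $T_{w'}$ with $w'\in W_L\sigma$.
\end{proof}

\subsection{Deligne-Lusztig characters}

By Molien's formula and the Chevalley-Shephard-Todd theorem,
\begin{equation}\label{eq_molien}
\frac1{|W_L|}\sum_{w\in W_L\sigma}\frac1{\det(1-zw)}=\frac1{I_L(z)},
\end{equation}
where $I_L$ is a polynomial of degree $r+|\Phi_L|/2$ that is divisible by $\det(1-zw)$ for every $w\in\cN$. Define $I_G$ in the same way from $W\sigma$, and put
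\[
D_w(z):=\frac{I_G(z)}{\det(1-zw)},\qquad D_P(z):=\frac{I_G(z)}{I_L(z)}.
\]
These are real polynomials with constant term $1$. Moreover $\deg D_P=d$ and $D_P(q)=|G:P|$.

Fix an embedding $k^*\to\C^*$. The character group of $T_w$ is then $\Lambda/(qw-1)\Lambda$, and we identify it, by applying $(qw-1)^{-1}$, with the group of fixed points of $qw$ on $\Lambda\otimes\Q/\Z$. Thus $W$ acts on the set of all characters $\theta$ of all the $T_w$. We write characters multiplicatively.

The Deligne-Lusztig virtual character $R_w^\theta$ depends only on the $W$-orbit of $(w,\theta)$. It has degree $D_w(q)$ and satisfies $\langle R_w^\theta,R_w^\theta\rangle\le|W|$. If $R_w^\theta$ and $R_{w'}^{\theta'}$ have a common constituent, then $\theta$ and $\theta'$ are $W$-conjugate. The constituents of the $R_w^1$ are called \emph{unipotent}. The trivial and regular characters of $G$ are
\begin{equation}\label{eq_reg}
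1_G=\frac1{|W|}\sum_{w\in W\sigma}R_w^1,\qquad \mathrm{reg}_G=\frac1{|W|}\sum_{w\in W\sigma}D_w(q)\sum_\theta R_w^\theta .
\end{equation}

For a class function $f$ on $G$ we write $\hat f(\chi)=\langle f,\chi\rangle$. For $t\in T_w$ the character formula \cite[Chapter 12]{DM} gives
\begin{equation}\label{eq_char}
f_w(t):=\sum_\theta\langle f,R_w^\theta\rangle\,\theta(t)=\frac{|T_w|}{|C_G(t)|}\sum_{u}\cQ^t_w(u)f(tu),
\end{equation}
where $u$ runs over the unipotent elements of $C_G(t)$, and $\cQ^t_w$ is the Green function of $C_G(t)$ attached to $T_w$.

\subsection{Bounded varieties}\label{sec_bounded}

This subsection is needed only in Sections 4--6. There we work with a sequence of untwisted groups with $p\nmid|W|$ and $q\to\infty$, and we pass to subsequences freely. A sequence of varieties, morphisms or constructible sets is \emph{bounded} if its terms are obtained by base change from a single one over a scheme of finite type over $\Z[1/2]$. Concretely, the terms are given by boundedly many polynomials of bounded degree. Components, closures, singular loci and images of bounded objects are bounded. The geometric components of the fibers of a morphism vary constructibly \cite[\S9]{EGA}, and hence so do the geometric monodromy groups in a family of finite \'etale covers. The Lang-Weil estimate and the Chebotarev theorem hold for bounded data with relative error $O(q^{-1/2})$.

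We use two further facts about a smooth, geometrically irreducible variety $Z$ over $\F_q$.
\begin{enumerate}[(a)]
\item Consider a torsor over $Z$ under a finite group, and a geometric point $\tilde z$ of the torsor above $z\in Z(\F_q)$. Composing the Frobenius map with a group element gives an $\F_q$-structure in which $\tilde z$ is rational. The component through $\tilde z$ is a geometrically irreducible \'etale cover of $Z$, over which the torsor is geometrically trivial. We call it a \emph{pointed cover} at $z$. Only boundedly many covers arise as $z$ varies.
\item If $U\to Z$ is smooth and surjective with connected geometric generic fiber $U'$, then $\pi_1(U')\to\pi_1(U)\to\pi_1(Z)\to1$ is exact, and likewise over $k$ \cite[Lemma 2]{KL}.
\end{enumerate}

Our sheaves have coefficients in $\overline{\Q}_2\cong\C$. The following consequence of Deligne's theorem \cite{De} is the basis of the method of \cite{Xu}.

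\begin{lemma}\label{lem_weight}
Let $H_m\colon Z(\F_{q^m})\to\C$, for $m\ge1$, be the trace functions of an alternating sum of lisse sheaves on $Z$ that are mixed of integer weights and have total rank $c$. If the $H_m$ are not all zero, then there is an integer $\omega$ such that $|H_1|\le cq^{\omega/2}$ everywhere, and $\sum_z|H_m(z)|^2\ge\frac12q^{m(\dim Z+\omega)}$ for infinitely many $m$.
\end{lemma}

\begin{proof}
Decompose the sheaves into irreducible pure constituents, cancel equal terms, and let $\omega$ be the largest remaining weight. The first assertion is clear. By the trace formula and \cite[Th\'eor\`eme 3.3.1]{De},
\[
q^{-m(\dim Z+\omega)}\sum_z|H_m(z)|^2=\sum_i n_i\zeta_i^m+o(1)\qquad(m\to\infty),
\]
where the distinct numbers $\zeta_i$ have modulus $1$ and come from the top cohomology groups. By Schur's lemma, the coefficient of $\zeta_i=1$ is the sum of the squares of the multiplicities of the constituents of weight $\omega$. So the right side has Ces\`aro mean at least $1$.
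\end{proof}

\section{Class functions vanishing on derangements}

In this section $G$ is arbitrary, and we prove Theorem \ref{thm_bound}.

\subsection{The generic characters of a flat}

A \emph{flat} is a subspace $E\subseteq V$ spanned by roots. Let $W_E$ be the Weyl group of $\Phi\cap E$, and let $W^E$ be the pointwise stabilizer of $E$ in $W$. These two groups commute.

Let $w\in W\sigma$ stabilize $E$. We denote by $\Theta(w,E)$ the group of characters of $T_w$ that come from $\Lambda\cap E$. It is the group of fixed points of $qw$ on $(\Lambda\cap E)\otimes\Q/\Z$. So it depends only on $w|_E$, and its order is $(1+O(1/q))q^{\dim E}$. A sublattice of bounded index in $\Lambda\cap E$ gives a subgroup of bounded index. We call $\theta\in\Theta(w,E)$ \emph{generic} if its stabilizer in $W$ is exactly $W^E$.

\begin{lemma}\label{lem_generic}
Let $E$ and $E'$ be $w$-stable flats.
\begin{enumerate}
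\item All but a proportion $O(1/q)$ of the elements of $\Theta(w,E)$ are generic.
\item Let $\theta\in\Theta(w,E)$ be generic, and let $\Theta'$ have bounded index in $\Theta(w,E')$. Then $\theta\theta'$ is generic in $\Theta(w,E+E')$ for all but a proportion $O(1/q)$ of the $\theta'\in\Theta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer $W'$ of a nongeneric element is normalized by $w$, and the fixed space $E_0$ of $W'$ in $E$ is a proper $w$-stable subspace. The fixed points of $W'$ on $(\Lambda\cap E)\otimes\Q/\Z$ form boundedly many cosets of $(\Lambda\cap E_0)\otimes\Q/\Z$. So $O(q^{\dim E_0})$ of them are fixed by $qw$. This proves (1).

For $v\in W$, the set of $\theta'\in\Theta'$ such that $v$ fixes $\theta\theta'$ is empty or a coset of the subgroup of $\Theta'$ fixed by $v$. If its density exceeds a large multiple of $1/q$, then by (1) this subgroup contains a generic element of $\Theta(w,E')$, so $v\in W^{E'}$. Then $v$ fixes $\theta$, so $v\in W^E\cap W^{E'}=W^{E+E'}$. This proves (2).
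\end{proof}

Let $\theta\in\Theta(w,E)$ be generic. It is a character of $T_{w'}$ precisely when $w'\in W^Ew$. Let $\cE(\theta)$ be the set of constituents of the corresponding $R_{w'}^\theta$. For a function $c$ on $W^Ew$, and for $\chi\in\cE(\theta)$, put
\[
D_c:=\frac1{|W^E|}\sum_{w'\in W^Ew}c(w')D_{w'},\qquad c_\chi(w'):=\langle\chi,R_{w'}^\theta\rangle,\qquad D_\chi:=D_{c_\chi}.
\]
By \eqref{eq_reg} we have $\chi(1)=D_\chi(q)$. The values of $c_\chi$ are integers of absolute value at most $|W|$, so $D_\chi$ belongs to a finite list of polynomials that is independent of $q$. Since $q$ is large and $\chi(1)>0$, the leading coefficient of $D_\chi$ is positive and $\chi(1)\asymp q^{\deg D_\chi}$.

For $E=0$ the set $\cE(1)$ consists of the unipotent characters. For $E\ne0$ no member of $\cE(\theta)$ is unipotent, and each $\chi$ lies in $\cE(\theta)$ for at most $|W|$ choices of $\theta$. Hence, for $E\neq0$ and every class function $f$,
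\begin{equation}\label{eq_high}
\avg_{\theta\text{ generic}}\ \sum_{\substack{\chi\in\cE(\theta)\\ \deg D_\chi\ge d}}|\hat f(\chi)|=O\Big(q^{-d-1}\sum_{\chi\text{ not unipotent}}|\hat f(\chi)|\chi(1)\Big).
\end{equation}

We say that $w$ is \emph{admissible} for $E$ if $W_Ew$ meets $\cN$.

\begin{lemma}\label{lem_gap}
If $c$ is supported on the elements of $W^Ew$ that are admissible for $E$, then $D_c=0$ or $\deg D_c\ge d$. If moreover $E=0$, then $D_P$ divides $D_c$.
\end{lemma}

\begin{proof}
Let $w'\in W^Ew$ be admissible, and let $w''\in W_Ew'$ fix $v\in Wv_0$. Then $w''$ permutes the chambers of $W_E$ whose closures contain $v$, and the stabilizer of $v$ in $W_E$ is transitive on these chambers. So we may assume that $w''$ also stabilizes a chamber of $W_E$. The elements of $W_Ew|_E$ that stabilize a chamber are conjugate under $W_E$. Therefore $e(z)=\det(1-zw''|_E)$ does not depend on $w'$.

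Now $w'$ agrees with $w$ on $E$ and with $w''$ on $E^\perp$. Thus
\[
D_{w'}(z)=D_P(z)\cdot\frac{e(z)}{\det(1-zw|_E)}\cdot\frac{I_L(z)}{\det(1-zw'')}.
\]
The last factor is a polynomial because $w''\in\cN$. The middle factor is a rational function of degree zero that is independent of $w'$, and it equals $1$ if $E=0$. The lemma follows.
\end{proof}

\subsection{The upper bound}

Let $\cU$ be the set of unipotent characters $\chi$ with $\deg D_\chi\le d$.

\begin{proposition}\label{prop_mass}
Let $f$ be a class function that vanishes on all derangements and satisfies $\hat f(\chi)\ge0$ for all irreducible $\chi$. Put $\tau=\sum_{\chi\notin\cU}\hat f(\chi)\chi(1)$. Then
\[
\sum_{\chi\in\cU}\hat f(\chi)\chi(1)=\hat f(1_G)\,|G:P|+O(\tau/q).
\]
\end{proposition}

\begin{proof}
For a $w$-stable flat $E$, let $M(w,E)$ be the average of $\sum_{\chi\in\cE(\theta)}\hat f(\chi)$ over the generic $\theta\in\Theta(w,E)$.

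\smallskip
\noindent\textbf{Step 1.} We show that if $w$ is not admissible for $E$, then
\begin{equation}\label{eq_step1}
\avg_{\theta\text{ generic}}|\langle f,R_w^\theta\rangle|=O\Big(\max_{E'\supsetneq E}M(w,E')\Big),
\end{equation}
where $E'$ runs over $w$-stable flats.

Let $E_1,\dots,E_n$ be the $w$-stable flats for which $w$ is admissible. None of them is contained in $E$. Fix an integer $\kappa\ge1$ such that $\kappa(\Lambda\cap\R\Psi)\subseteq\Z\Psi$ for all $\Psi\subseteq\Phi$, and choose $\theta_i\in\Theta(w,E_i)$ uniformly and independently. If $f_w(t)\ne0$, then $W_tw$ meets $\cN$ by \eqref{eq_char} and Lemma \ref{lem_fix}. In that case $\Phi_t$ spans some $E_i$, and $\theta_i^\kappa(t)=1$. Hence the function $f_w\prod_i(1-\theta_i^{-\kappa})$ is zero. Its Fourier coefficient at $\theta$ gives
\[
\sum_{J\subseteq\{1,\dots,n\}}(-1)^{|J|}\langle f,R_w^{\theta\theta_J}\rangle=0,\qquad \theta_J:=\prod_{i\in J}\theta_i^\kappa .
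\]
For $J\ne\emptyset$ put $E_J=E+\sum_{i\in J}E_i\supsetneq E$. The character $\theta_J$ is uniformly distributed on a subgroup of bounded index in $\Theta(w,\sum_{i\in J}E_i)$. By Lemma \ref{lem_generic}(2), for each generic $\theta$, all the $\theta\theta_J\in\Theta(w,E_J)$ are generic with probability at least $1/2$. Condition on this event and average over $\theta$. Then $\theta\theta_J$ has bounded density with respect to the uniform distribution on the generic elements of $\Theta(w,E_J)$. So the mean of $|\langle f,R_w^{\theta\theta_J}\rangle|$ is $O(M(w,E_J))$, which gives \eqref{eq_step1}.

\smallskip
\noindent\textbf{Step 2.} We show by downward induction on $\dim E$ that
\begin{equation}\label{eq_step2}
M(w,E)=O(\tau q^{-d-1})\qquad\text{for }E\ne0.
\end{equation}
Consider the finitely many integer-valued functions $c$ on $W^Ew$ such that $|c|\le|W|$ and $D_c$ has positive leading coefficient and degree less than $d$. Any convex combination $c$ of them has $D_c\ne0$ and $\deg D_c<d$. By Lemma \ref{lem_gap} it is nonzero at some nonadmissible element. By compactness, the sum of $|c|$ over the nonadmissible elements is bounded below by a positive constant.

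For generic $\theta$, apply this to $\sum\hat f(\chi)c_\chi$, summed over the $\chi\in\cE(\theta)$ with $\deg D_\chi<d$. We obtain
\[
\sum_{\chi\in\cE(\theta)}\hat f(\chi)=O\Big(\sum_{\substack{w'\in W^Ew\\ \text{not admissible}}}|\langle f,R_{w'}^\theta\rangle|+\sum_{\substack{\chi\in\cE(\theta)\\ \deg D_\chi\ge d}}\hat f(\chi)\Big).
\]
Now average over $\theta$. The first sum is empty if $E=V$, and otherwise it is controlled by \eqref{eq_step1} and the induction hypothesis. The second is controlled by \eqref{eq_high}. This proves \eqref{eq_step2}.

\smallskip
\noindent\textbf{Step 3.} Take $E=0$ and $c=\sum_{\chi\in\cU}\hat f(\chi)c_\chi$. A unipotent character outside $\cU$ has degree at least a constant times $q^{d+1}$, so $c(w)=\langle f,R_w^1\rangle+O(\tau q^{-d-1})$. By \eqref{eq_step1} and \eqref{eq_step2}, $c(w)=O(\tau q^{-d-1})$ for all $w\notin\cN$.

On the space of functions $c'$ with $\deg D_{c'}\le d$, consider the linear map $c'\mapsto D_{c'}-D_{c'}(0)D_P$. It is independent of $q$, and by Lemma \ref{lem_gap} it vanishes on the functions supported on $\cN$. Hence $D_c-D_c(0)D_P$ has coefficients $O(\tau q^{-d-1})$ and degree at most $d$. By \eqref{eq_reg}, $D_c(0)=|W|^{-1}\sum_wc(w)=\hat f(1_G)$. Evaluating at $q$ completes the proof.
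\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bound}]
Let $S$ be an intersecting family. Let $f(g)$ be the average, over the conjugates $g'$ of $g$, of the number of pairs $(x,y)\in S^2$ with $y^{-1}x=g'$. Then $f$ vanishes on derangements and $f(1)=|S|$. If $\pi$ is a unitary representation with irreducible character $\chi$, then $\hat f(\chi)=|G|^{-1}\|\sum_{x\in S}\pi(x)\|^2\ge0$, the norm being the Hilbert-Schmidt norm. In particular $\hat f(1_G)=|S|^2/|G|$. By Proposition \ref{prop_mass},
\[
|S|=\sum_\chi\hat f(\chi)\chi(1)=\frac{|S|^2}{|P|}+(1+O(1/q))\tau\ge\frac{|S|^2}{|P|}.\qedhere
\]
\end{proof}

\section{The distribution of $y^{-1}x$}

From here until the end of Section 6, $G$ is untwisted, $p\nmid|W|$, and the conventions of Section \ref{sec_bounded} are in force. For two different sets the function $f$ above need not have $\hat f\ge0$. We use $f\ge0$ instead.

\begin{proposition}\label{prop_types}
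Let $A$ and $B$ be cross-intersecting multisets in $G$, with bounded multiplicities and $|A||B|\ge|P|^2/q$. For uniformly random $(x,y)\in A\times B$, the element $y^{-1}x$ is regular semisimple with probability $1-o(1)$. Any limit $\mu$ of the distributions of its type, viewed as a class function on $W$ with sum $1$, satisfies
\[
\sum_{w\in W}\frac{\mu(w)}{\det(1-zw)}=\frac1{I_L(z)}.
\]
\end{proposition}

\begin{proof}
Let $f$ be the density of a random conjugate of $y^{-1}x$ with respect to the uniform distribution on $G$. Then $f\ge0$, $\hat f(1_G)=1$, and $f$ vanishes on derangements. The Cauchy-Schwarz inequality and the Plancherel formula give
\begin{equation}\label{eq_norm}
\sum_\chi|\hat f(\chi)|\chi(1)=O\big(|G|/\sqrt{|A||B|}\big)=o(q^{d+1}).
\end{equation}

Let $t\in T_w$. For unipotent $u\in C_G(t)$ put $\beta(u)=(\dim C_{\bG}(tu)-r)/2$, so that $|C_G(tu)|\asymp q^{2\beta(u)+r}$. Distinct Green functions of $C_G(t)$ are orthogonal, and each has squared norm $\asymp q^{-r}$ \cite[Theorem 6.9]{DL}. It follows that $\cQ_w^t(u)=O(q^{\beta(u)})$. By \cite[Proposition 1.3]{Geck}, the characteristic function of the rational points of a geometric unipotent class is a linear combination of Green functions. So we can write
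\[
q^{\beta(u)}=\sum_{v\in W_t}b_v\cQ^t_{vw}(u).
\]
The left side has squared norm $O(q^{-r})$, so we may take $b_v=O(1)$. All these functions are determined by the adjoint quotient of $C_{\bG}(t)$. We may therefore take the $b_v$ to depend only on $q$, on $\Phi_t$ and on the action of $w$ on $\Phi_t$.

For $w\in W$ and $\Psi\subseteq\Phi$ define
\[
\Omega(w,\Psi):=\sum_{t\in T_w,\ \Phi_t=\Psi}\ \frac1{|C_G(t)|}\sum_uq^{\beta(u)}f(tu)\ge0,
\]
and let $\Omega^*$ be the largest of these numbers. Their sum is at least $\hat f(1_G)=1$, so $\Omega^*$ is bounded away from zero. By \eqref{eq_char} and the previous paragraph,
\begin{equation}\label{eq_omega}
\frac1{|T_w|}\sum_{\Phi_t=\Psi}|f_w(t)|=O(\Omega(w,\Psi)),\qquad
\Omega(w,\Psi)=\sum_{v\in W(\Psi)}\frac{b_v}{|T_{vw}|}\sum_{\Phi_t=\Psi}f_{vw}(t),
\end{equation}
where $W(\Psi)$ is the Weyl group of $\Psi$. In particular $\langle f,R_w^\theta\rangle=O(\Omega^*)$ for all $w$ and $\theta$. We may assume that all the ratios $\Omega(w,\Psi)/\Omega^*$ converge.

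We claim that the limit is zero whenever $\Psi\ne\emptyset$. If not, choose a counterexample $(w,\Psi)$ with $\Psi$ maximal. Let $E=\R\Psi$, and define $c(w')=\lim\Omega(w',\Psi)/\Omega^*$ for $w'\in W^Ew$. By Lemma \ref{lem_fix}, $c$ is supported on admissible elements.

Fix $v\in W(\Psi)$. The roots in $\Psi$ generate a subgroup $\Theta'$ of bounded index in $\Theta(vw,E)$. For $w'\in W^Ew$ we have
\[
\avg_{\theta\in\Theta'}\langle f,R_{vw'}^\theta\rangle=\frac1{|T_{vw'}|}\sum_{\Phi_t\supseteq\Psi}f_{vw'}(t)=\frac1{|T_{vw'}|}\sum_{\Phi_t=\Psi}f_{vw'}(t)+o(\Omega^*),
\]
by the maximality of $\Psi$. On the left, the nongeneric $\theta$ contribute $O(\Omega^*/q)$. For generic $\theta$, the characters with $\deg D_\chi\ge d$ contribute $o(1)$, by \eqref{eq_high} and \eqref{eq_norm}. What remains is a linear combination of functions $w'\mapsto c_\chi(vw')$ with $\deg D_\chi<d$. The ratio $D_{w'}/D_{vw'}$ has degree zero and is independent of $w'$, so these functions lie in the fixed subspace $\{c':\deg D_{c'}<d\}$.

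The $b_v$ in \eqref{eq_omega} are the same for all $w'\in W^Ew$. Summing over $v$ and passing to the limit, we find $\deg D_c<d$. So $D_c=0$ by Lemma \ref{lem_gap}. But $D_c(0)$ is the mean of $c$, which is positive. This proves the claim.

The number $|W|^{-1}\sum_w\Omega(w,\emptyset)$ is the probability that $y^{-1}x$ is regular semisimple. Hence the claim shows that $\Omega^*=O(1)$, that this probability tends to $1$, and that $\langle f,R_w^1\rangle=\Omega(w,\emptyset)+o(1)\to|W|\mu(w)$. By \eqref{eq_norm}, the unipotent characters outside $\cU$ contribute $o(1)$ to $\langle f,R_w^1\rangle$. Thus $\sum_w\mu(w)D_w$ has degree at most $d$ and constant term $1$. As $\mu$ is supported on $\cN$, Lemma \ref{lem_gap} shows that this polynomial is $D_P$. Now divide by $I_G$.
\end{proof}

Consider the Steinberg map $\bG\to\bT/W$ and the finite flat map $\bT\to\bT/W$. Over the regular semisimple elements, $\bG\times_{\bT/W}\bT$ is a $W$-torsor. Its Frobenius class at a rational point $g$ is the type of $g$. All monodromy groups below refer to pullbacks of this torsor.

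\begin{lemma}\label{lem_dich}
Let $Z$ be a bounded, smooth, geometrically irreducible variety over $\F_q$, and let $\varphi\colon Z\to\bG$ be a bounded $\F_q$-morphism. If $\varphi(z)$ is a derangement for some $z\in Z(\F_q)$, then the same holds for a proportion at least $1/|W|-o(1)$ of $Z(\F_q)$.
\end{lemma}

\begin{proof}
The group $W$ permutes the irreducible components of $Z\times_{\bT/W}\bT$ transitively. Let $C$ be one of them and $\Delta$ its stabilizer. Since $Z$ is normal, $\Delta$ is transitive on each fiber of $C\to Z$. The $w\in W$ such that $F\times F_w$ preserves $C$ form a coset of $\Delta$. Given $(z,t)\in C$, we can therefore choose such a $w$ with $t\in T_w$. By Lemma \ref{lem_fix}, $W_tw\cap\cN=\emptyset$.

By Lang-Weil, $F\times F_w$ has $(1+o(1))q^{\dim Z}$ fixed points $(z',t')$ on $C$. For almost all of them $W_{t'}$ is the pointwise stabilizer of $C$, which lies in $W_t$. Then $\varphi(z')$ is a derangement by Lemma \ref{lem_fix}. Each $z'$ occurs at most $|W|$ times.
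\end{proof}

\section{Cross-intersecting varieties}

In this section we solve the characterization problem for algebraic families. We use the same letter for a point of a variety and for its image in $\bG$.

\begin{proposition}\label{prop_alg}
Let $X$ and $Y$ be bounded, smooth, geometrically irreducible varieties over $\F_q$ with bounded unramified $\F_q$-morphisms to $\bG$. Suppose that $\dim X\ge\dim Y$, that $\dim X+\dim Y\ge2\dim\bP$, and that $y^{-1}x$ is a derangement for only a proportion $o(1)$ of the pairs in $X(\F_q)\times Y(\F_q)$. Then the images of $X$ and $Y$ have the same closure, and it is a coset $g\bQ$ with $g\in G$ and $\bQ^F$ associated with $P$.
\end{proposition}

Write $\fg=\ft\oplus\bigoplus_\alpha\fg_\alpha$ for the Lie algebra of $\bG$. The hypothesis $p\nmid|W|$ has the following standard consequences. The prime $p$ is odd, and $\fg$ has a nondegenerate invariant symmetric form $(\,,\,)$. We have $[\fg_\alpha,\fg_\beta]=\fg_{\alpha+\beta}$ whenever $\alpha+\beta\in\Phi$. The nonzero coefficients of a coroot in the basis of simple coroots are prime to $p$. Finally, the differentials $d\alpha$ and $d\beta$ of roots $\alpha\ne\pm\beta$ are linearly independent. Indeed, $4-\langle\alpha,\beta^\vee\rangle\langle\beta,\alpha^\vee\rangle$ lies in $\{1,2,3,4\}$, and it equals $3$ only if $3$ divides $|W|$.

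\begin{proof}[Proof of Proposition \ref{prop_alg}]
\textbf{Step 1: the monodromy group is $W_L$.} By Lemma \ref{lem_dich}, the images of $X(\F_q)$ and $Y(\F_q)$ are cross-intersecting. So Proposition \ref{prop_types} applies, and the open set $U\subseteq X\times Y$ on which $y^{-1}x$ is regular semisimple is nonempty. Let $\Delta\le W$ be its geometric monodromy group. By the Chebotarev theorem, the Frobenius classes of $U(\F_q)$ are equidistributed in a coset $\gamma\Delta$, which we may take to be constant along the sequence. Hence $\gamma\Delta\subseteq\cN$, and by \eqref{eq_molien},
\[
\frac1{|\Delta|}\sum_{w\in\gamma\Delta}\frac1{\det(1-zw)}=\frac1{|W_L|}\sum_{w\in W_L}\frac1{\det(1-zw)}.
\]
Expand both sides at $z=1$. The coefficient of $(1-z)^{-r}$ shows that $\gamma\Delta=\Delta$ and $|\Delta|=|W_L|$. The next coefficient shows that $\Delta$ and $W_L$ contain the same number of reflections.

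Let $E$ be the span of the roots of the reflections in $\Delta$, and choose a basis of $E$ among these roots. The product of the corresponding reflections has fixed space $E^\perp$. It lies in $\cN$, so $E^\perp$ contains some $v\in Wv_0$. The stabilizer of $v$ is conjugate to $W_L$ and contains all the reflections of $\Delta$. Counting reflections, we see that it is generated by them. Comparing orders, we see that it equals $\Delta$. So the torsor over $U$ has a geometric component $C$ with stabilizer $W_L$.

\smallskip
\noindent\textbf{Step 2: the closures agree.} We now work over $k$. A point of $C$ is a tuple $(x,y,a\bT,t)$ with $y^{-1}x=ata^{-1}$. Let $\lambda_i$ run over the fundamental weights fixed by $W_L$. Then $\lambda_i(t)$ is a function on $C/W_L=U$. This function and its inverse are integral over the regular functions on $X\times Y$. By normality, it extends to a unit on $X\times Y$. By Rosenlicht's theorem \cite{Ro}, every unit on a product of two irreducible varieties is a product of units on the factors. Thus
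\begin{equation}\label{eq_ros}
\lambda_i(t)=\varphi_i(x)\psi_i(y).
\end{equation}

Choose $h_0\in\ft$ with $(h_0,\cdot)|_{\ft}=\sum c_i\,d\lambda_i$ for general $c_i\in k$. Then $d\alpha(h_0)=0$ exactly when $\alpha\in\Phi_L$, so the connected centralizer of $h_0$ is $\bL$. The formula $h(x,y)=\Ad(a)h_0$ defines a morphism $U\to\fg$. Writing $\bL_h$ for the connected centralizer of $h$, we have $y^{-1}x\in\bL_{h(x,y)}$.

Identify the tangent space $T_xX$ with a subspace of $\fg$ by left translation. When $x$ moves in the direction $\xi\in T_xX$, the element $t$ moves in the direction of the $\ft$-component of $\Ad(a^{-1})\xi$. Taking logarithmic derivatives in \eqref{eq_ros} gives
\[
(h(x,y),\xi)=\sum_ic_i\,d\log\varphi_i(\xi),
\]
and the right side is independent of $y$. Fix $x$ in the projection of $U$. It follows that the map $y\mapsto h(x,y)$ takes its values in an affine subspace $\mathcal A_x$ parallel to $(T_xX)^\perp$, of dimension $\dim\bG-\dim X$. Its fiber over $h$ maps into $x\bL_h$, so has dimension at most $\dim\bL$.

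By hypothesis $\dim Y\ge\dim\mathcal A_x+\dim\bL$. So equality holds, the image of $h(x,\cdot)$ is dense in $\mathcal A_x$, and each nonempty fiber has dense image in $x\bL_h$. Let $\overline X$ and $\overline Y$ be the closures of the images of $X$ and $Y$ in $\bG$. We have shown that
\begin{equation}\label{eq_union}
\overline Y\text{ is the closure of }\bigcup_y x\bL_{h(x,y)}.
\end{equation}
In particular $\overline Y$ contains $x$ and $xy^{-1}x$ for all $(x,y)\in U$. Since $\dim X\ge\dim Y$, we conclude that $\overline X=\overline Y$, that this variety has dimension $\dim\bP$, and that it is closed under $(x,y)\mapsto xy^{-1}x$.

\smallskip
\noindent\textbf{Step 3: the closure is a coset.} Choose $(x,y)\in U$ with $x$ a smooth point of $\overline X$. After translating and conjugating, we may assume that $x=1$ and $h(x,y)=h_0$. Then $\bL\subseteq\overline X$. Put $\fv=T_1\overline X$ and $\fn=\fv^\perp$, so that $\dim\fn=d$ and $\mathcal A_1=h_0+\fn$.

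The variety $\overline X$ is closed under inversion, and hence $g\overline Xg=\overline X$ for $g\in\overline X$. So the stabilizer of $\overline X$ in $\bG\times\bG$ contains $(g,g^{-1})$, and its Lie algebra contains $(\xi,-\xi)$ for $\xi\in\fv$. The differential $(\xi,\xi')\mapsto\xi-\xi'$ of the orbit map sends this Lie algebra into $\fv$. Taking two brackets and using that $p$ is odd, we get
\begin{equation}\label{eq_triple}
[[\fv,\fv],\fv]\subseteq\fv.
\end{equation}
As $\ft\subseteq\fv$, the space $\fv$ is stable under $(\mathrm{ad}\,\xi)^2$ for all $\xi\in\ft$. The quadratic forms $(d\alpha)^2$, $\alpha>0$, are distinct and nonzero. Therefore $\fv$ is the sum of $\ft$ and its intersections with the planes $\fg_\alpha+\fg_{-\alpha}$, and $\fn$ is the sum of its intersections with these planes.

A dense subset of $h_0+\fn$ consists of conjugates of $h_0$. So the characteristic polynomial in a faithful representation is constant on $h_0+\fn$, and every element of $\fn$ is nilpotent. The only nilpotent elements of $\fg_\alpha+\fg_{-\alpha}$ are those of $\fg_\alpha\cup\fg_{-\alpha}$. Thus $\fn$ meets this plane in $0$, $\fg_\alpha$ or $\fg_{-\alpha}$, and in $0$ if $\alpha\in\Phi_L$. Since $\dim\fn=d$, the intersection is nonzero for all $\alpha\notin\Phi_L$. Hence $\fv=\ft\oplus\bigoplus_{\alpha\in\Sigma}\fg_\alpha$, where $\Sigma\cup-\Sigma=\Phi$ and $\Sigma\cap-\Sigma=\Phi_L$.

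By \eqref{eq_triple}, applied to $[[\ft,\fg_\alpha],\fg_\beta]$, the set $\Sigma$ is closed. It is therefore the set of roots of a parabolic subgroup $\bQ$ with Levi complement $\bL$, and $\fn$ is the Lie algebra of the unipotent radical of $\bQ$. The orbit of $h_0$ under this radical is closed and has dimension $d$, so it equals $h_0+\fn$. Hence $\bL_h\subseteq\bQ$ for all $h\in\mathcal A_1$. By \eqref{eq_union}, $\overline X\subseteq\bQ$, and the dimensions are equal.

Undoing the normalization, we have $\overline X=g\bQ$ for a parabolic subgroup $\bQ$ with a Levi complement conjugate to $\bL$ in $\bG$. As $\overline X$ is $F$-stable and has a rational point, we may take $g\in G$, and $\bQ$ is $F$-stable. An $F$-stable Levi complement of $\bQ$ is $G$-conjugate to a standard one. Standard Levi subgroups that are conjugate in $\bG$ are conjugate under $W$, and hence in $G$. So $\bQ^F$ is associated with $P$.
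\end{proof}

\section{The algebraic structure of large families}

We now reduce arbitrary families to algebraic ones. Fix $\varepsilon>0$ and put $\eta=\varepsilon/(2\dim\bG)$.

\begin{definition}
Let $X\subseteq\bG$ be a bounded, geometrically irreducible subvariety defined over $\F_q$. A nonempty set $A\subseteq X(\F_q)$ is \emph{spread} in $X$ if $|A\cap Z|=O(q^{-\eta}|A|)$ for every bounded proper closed subset $Z$ of $X$ defined over $k$.
\end{definition}

The implied constant may depend on the sequence $Z$. By taking a worst member for each $q$, one sees that the estimate is uniform over any bounded family.

\begin{lemma}\label{lem_spread}\mbox{}
\begin{enumerate}
\item Along a subsequence, any nonempty $S\subseteq G$ contains a set $A$ with $|A|\ge q^{-\varepsilon/2}|S|$ that is spread in some closed subvariety.
\item Let $A$ be spread in $X$, with $\dim X\ge1$. If $Z\subseteq X^n$ is bounded and has codimension at least $j$, then $|A^n\cap Z|=O(q^{-\eta j/\dim X}|A|^n)$.
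\end{enumerate}
\end{lemma}

\begin{proof}
(1) Among all subsequences and all bounded irreducible closed $X\subseteq\bG$ with $|S\cap X|\ge q^{-\eta\codim X}|S|$, choose one with $\dim X$ least. Put $A=S\cap X$. Minimality, applied to the components of $Z$, gives the required estimate. Since $A\subseteq X\cap F(X)$, it also shows that $F(X)=X$.

(2) Use induction on $n$, the cases $n=0$ and $j\le0$ being trivial. Project to the first factor. Outside a bounded proper closed subset of $X$, the fibers of $Z$ have codimension at least $j$. That subset contains a proportion $O(q^{-\eta})$ of $A$, and the fibers over it have codimension at least $j-\dim X$.
\end{proof}

\begin{proposition}\label{prop_main}
Let $A$ and $B$ be cross-intersecting sets, each of size at least $q^{-1/2+\varepsilon/2}|P|$, that are spread in closed subvarieties $\overline X$ and $\overline Y$. Then, along a subsequence, $\overline X=\overline Y=g\bQ$ with $g\in G$ and $\bQ^F$ associated with $P$.
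\end{proposition}

\begin{proof}
By symmetry we may assume that $\dim\overline X\ge\dim\overline Y$. Let $X$ and $Y$ be the smooth loci, and discard the points of $A$ and $B$ outside them. To \emph{shrink} $Y$ means to remove a bounded proper closed subset defined over $\F_q$. This discards only $o(|B|)$ points of $B$.

\smallskip
\noindent\textbf{Step 1: the biased representations.} By Proposition \ref{prop_types}, the open set $U\subseteq X\times Y$ on which $y^{-1}x$ is regular semisimple is nonempty. Write $U_y\subseteq X$ for its fiber over a geometric point $y$, and let $\Gamma$ be the monodromy group of the geometric generic fiber. By Section \ref{sec_bounded}(b), $\Gamma$ is normal in the arithmetic monodromy group of $U$, and the torsor under the quotient group comes from an open subset of $Y$. A positive proportion of $B$ lifts to rational points of a single pointed cover for this torsor. Replace $Y$ by that cover, $B$ by a set of such lifts, and $U$ by its pullback.

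Now $U$ has geometric monodromy group $\Gamma$. After shrinking $Y$, every geometric fiber $U_y$ is nonempty and has monodromy group $\Gamma$. The Frobenius classes $\mathrm{Fr}(x,y)$ of the points of $U(\F_q)$ lie in a coset $\gamma\Gamma$, which generates the arithmetic monodromy group $\Gamma'\le W$.

For each $\gamma$-invariant irreducible representation of $\Gamma$, fix an extension $\rho$ to $\Gamma'$. The characters of these $\rho$ form an orthonormal basis of the $\Gamma$-class functions on $\gamma\Gamma$. Regard $\rho$ as a lisse sheaf on $U$. Its restriction $\rho_y$ to each geometric fiber $U_y$ is irreducible. Let $K_\rho(x,y)$ be its trace function, extended by zero outside $U$, and put
\[
b_\rho(y):=\avg_{x\in A}K_\rho(x,y)\qquad(y\in Y(\F_q)).
\]
Treat the representations $\rho$ one at a time, passing to a subsequence and to a positive proportion of $B$ each time. We obtain a set $\cR$ of representations and a constant $\delta>0$ such that, uniformly for $y\in B$,
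\begin{equation}\label{eq_bias}
|b_\rho(y)|\ge\delta\quad(\rho\in\cR),\qquad b_\rho(y)=o(1)\quad(\rho\notin\cR).
\end{equation}
The set $\cR$ contains the extension of the trivial representation, since almost all of $A$ lies in $U_y$.

For geometric points of $Y$, write $y\sim y'$ if $\rho_y\cong\rho_{y'}$ on $U_y\cap U_{y'}$ for all $\rho\in\cR$. This condition is determined by the joint monodromy group in $\Gamma\times\Gamma$. So $\sim$ is a bounded constructible equivalence relation defined over $\F_q$. Shrink $Y$ so that the largest dimension $e$ of a class is as small as possible. Consider the points $y$ at which the closure of the class of $y$ fails to be smooth of dimension $e$. They form a bounded constructible set that meets each class in dimension less than $e$. By minimality this set contains no dense open set. After shrinking again, the closure of the class of every $y\in Y$ is smooth of dimension $e$ at $y$.

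\smallskip
\noindent\textbf{Step 2: a moment estimate.} Fix an integer $j\ge\dim X\dim Y/\eta$, and put $s=2j\dim Y$ and $n=2s|\cR|$. For $\mathbf x=(x_{\rho,i},x'_{\rho,i})\in X^n(\F_{q^m})$ define
\[
H_m(\mathbf x):=\sum_{y\in Y(\F_{q^m})}\ \prod_{\rho\in\cR}\prod_{i=1}^sK_\rho(x_{\rho,i},y)\overline{K_\rho(x'_{\rho,i},y)},
\]
the traces being taken over $\F_{q^m}$. We claim that, uniformly in $m$,
\begin{equation}\label{eq_moment}
\sum_{\mathbf x}|H_m(\mathbf x)|^{2j}=O\big(q^{m(n\dim X+j(\dim Y+e))}\big).
\end{equation}
The left side equals
\[
\sum_{y_1,\dots,y_{2j}}\ \prod_{\rho\in\cR}\Big|\sum_{x}\prod_{l=1}^jK_\rho(x,y_l)\overline{K_\rho(x,y_{j+l})}\Big|^{2s}.
\]
Let $\mathcal Z\subseteq Y^{2j}$ be the constructible set of tuples such that $\bigotimes_{l\le j}(\rho_{y_l}\otimes\rho_{y_{j+l}}^\vee)$ has a nonzero geometric invariant for every $\rho\in\cR$. Outside $\mathcal Z$, one of the inner sums is $O(q^{m(\dim X-1/2)})$. By the choice of $s$, these tuples contribute $O(q^{mn\dim X})$ in total. So it suffices to prove that $\dim\mathcal Z\le j(\dim Y+e)$.

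Let $(y_l)$ be a point of $\mathcal Z$ over an algebraically closed extension of $k$. We bound its transcendence degree over $k$. Let $\mathcal D_l$ be the set of prime divisors of $X$, over that extension, along which $\rho_{y_l}$ is ramified for some $\rho\in\cR$. Since $\rho_{y_l}$ is irreducible, it or its dual embeds in the tensor product of the other factors. Hence every divisor in $\bigcup_l\mathcal D_l$ belongs to at least two of the sets $\mathcal D_l$.

Let $k_l$ be the algebraic closure of the field generated over $k$ by the fields of definition of the divisors in $\mathcal D_l$. It is contained in the algebraic closure of $k(y_l)$. List all the divisors, and assign to each the transcendence degree of its field of definition over those of its predecessors. The sum of these numbers over $\mathcal D_l$ is at most $\trdeg k_l$. As in Shearer's inequality, it follows that
\[
\trdeg(k_1\cdots k_{2j})\le\tfrac12\sum_l\trdeg k_l.
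\]
By purity of the branch locus, each $\rho_{y_l}$ with $\rho\in\cR$ extends to the complement of $\bigcup\mathcal D_l$ in $X$, a variety defined over $k_l$. Its monodromy group has order prime to $p$. The prime-to-$p$ fundamental group of a variety is invariant under extension of the algebraically closed base field \cite{Or}. So $\rho_{y_l}$ is defined over $k_l$, and hence so is the class of $y_l$. The transcendence degree $e_l$ of $y_l$ over $k_l$ therefore satisfies $e_l\le e$. Also $\trdeg k_l+e_l\le\dim Y$. Thus the whole tuple has transcendence degree at most
\[
\tfrac12\sum_l\trdeg k_l+\sum_le_l\le\tfrac12\sum_l(\dim Y+e_l)\le j(\dim Y+e).
\]
This proves \eqref{eq_moment}.

\smallskip
\noindent\textbf{Step 3: the classes are large.} By the trace formula, $H_m$ is the trace function of an alternating sum of compactly supported direct images on $X^n$. These sheaves are mixed of integer weights \cite{De}. They come from a bounded family, so by constructibility and base change, $X^n$ is a union of boundedly many bounded, smooth, connected strata on which they are lisse of bounded rank.

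Let $Z$ be a stratum that has a rational point and on which the $H_m$ do not all vanish. Let $\omega$ be as in Lemma \ref{lem_weight}. H\"older's inequality and \eqref{eq_moment} give, as $m\to\infty$,
\[
\dim Z+j\omega\le n\dim X+j(\dim Y+e).
\]
If $\codim Z<j$, this forces $\omega\le\dim Y+e$, because $\omega$ is an integer. So $H_1=O(q^{(\dim Y+e)/2})$ on all strata of codimension less than $j$. By Lemma \ref{lem_spread}(2) and the choice of $j$, the other strata contain a proportion $O(q^{-\dim Y})$ of $A^n$, and trivially $H_1=O(q^{\dim Y})$. Using \eqref{eq_bias} we obtain
\[
\delta^n|B|\le\sum_{y\in Y(\F_q)}\prod_{\rho\in\cR}|b_\rho(y)|^{2s}=\avg_{\mathbf x\in A^n}H_1(\mathbf x)=O\big(q^{(\dim Y+e)/2}\big).
\]
Since $|P|\asymp q^{\dim\bP}$, it follows that $\dim Y+e\ge2\dim\bP-1+\varepsilon$. Dimensions are integers, so
\begin{equation}\label{eq_dim}
\dim X+e\ge\dim Y+e\ge2\dim\bP.
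\end{equation}

\smallskip
\noindent\textbf{Step 4: two cross-intersecting varieties.} Let $\Delta_0$ be the intersection of $\Gamma$ with the kernels of all $\rho\in\cR$. Fix $y_0\in B$. Let $\nu$ be the class function on $\gamma\Gamma$ giving the density of $\mathrm{Fr}(x,y_0)$, for random $x\in A\cap U_{y_0}$, with respect to the uniform distribution. Its coefficient at the character of $\rho$ is $\overline{b_\rho(y_0)}+o(1)$. By \eqref{eq_bias}, $\nu$ is within $o(1)$ of a function that is constant on the cosets of $\Delta_0$. As $\nu$ has mean $1$, it is positive on an entire coset $\gamma_0\Delta_0$. Since $A$ and $B$ are cross-intersecting, $\gamma_0\Delta_0\subseteq\cN$. Choose $x_0\in A$ with $\gamma_0\in\mathrm{Fr}(x_0,y_0)$.

By Step 1, $y_0$ has a bounded, smooth, geometrically irreducible open neighborhood $Y_0$ in the closure of its class, defined over $\F_q$ and of dimension $e$. We may assume that $\{x_0\}\times Y_0\subseteq U$. Let $\tilde X$ be a pointed cover at $x_0$ for the torsor over $U_{y_0}$, and let $\tilde Y$ be a pointed cover at $y_0$ for the torsor over $\{x_0\}\times Y_0$. Denote their base points by $\tilde x_0$ and $\tilde y_0$, and let $\tilde U\subseteq\tilde X\times\tilde Y$ be the preimage of $U$.

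Let $\rho\in\cR$. The generic point of $Y_0$ is equivalent to $y_0$, so $\rho$ is trivial on the geometric generic fiber of $\tilde U\to\tilde Y$. It is also geometrically trivial on the section $\{\tilde x_0\}\times\tilde Y$. By Section \ref{sec_bounded}(b), it is geometrically trivial on $\tilde U$. So the geometric monodromy group of $\tilde U$ lies in $\Delta_0$. Comparing with the rational point $(\tilde x_0,\tilde y_0)$, we see that the Frobenius class of every point of $\tilde U(\F_q)$ meets $\gamma_0\Delta_0\subseteq\cN$. Hence no such point gives a derangement.

The maps from $\tilde X$ and $\tilde Y$ to $\bG$ are composites of \'etale maps and immersions, so they are unramified. By \eqref{eq_dim}, Proposition \ref{prop_alg} applies to them. It shows that $\overline X=g\bQ$, and that $\overline X$ is the closure of the image of $\tilde Y$, which lies in $\overline Y$. Since $\dim\overline X\ge\dim\overline Y$, we have $\overline X=\overline Y$.
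\end{proof}

We can now prove the stability theorem, and with it Theorem \ref{thm_char}.

\begin{proof}[Proof of Theorem \ref{thm_stab}]
(1) Suppose that there is a sequence of counterexamples $S$ with $q\to\infty$. Then $|S|>q^{-1/2+\varepsilon}|P|$. By Lemma \ref{lem_spread}(1), $S$ contains a set $A$ of size at least $q^{-1/2+\varepsilon/2}|P|$ that is spread in some $\overline X$. Proposition \ref{prop_main}, applied with $B=A$, gives $\overline X=g\bQ$. Put $Q=\bQ^F$. Since $S$ is a counterexample, $|S\setminus gQ|>q^{-1/2+\varepsilon}|P|$. So $S\setminus gQ$ contains a set $B$ of size at least $q^{-1/2+\varepsilon/2}|P|$ that is spread in some $\overline Y$. Proposition \ref{prop_main} now gives $B\subseteq\overline Y=g\bQ$, a contradiction.

(2) By part (1), applied with $1/4$ in place of $\varepsilon$, there is a coset $gQ$ such that $|S\cap gQ|\ge(1-1/|W|+\varepsilon/2)|Q|$. Suppose that $y\in S\setminus gQ$. Then the proportion of derangements in $y^{-1}gQ$ is at most $1/|W|-\varepsilon/2$. By Lemma \ref{lem_dich}, this coset contains no derangement when $q$ is large. So $gQ\cup\{y\}$ is an intersecting family of size $|P|+1$, contrary to Theorem \ref{thm_bound}.
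\end{proof}

\section{Conclusions}

Over large fields, we have solved Problem I for every parabolic action of a finite group of Lie type, and Problems II and III for the untwisted groups with $p\nmid|W|$. We have not obtained explicit lower bounds for $q$. Some restriction is needed in Theorem \ref{thm_char}, as $PSL(2,3)$ shows (see \cite{LPSX}). We do not know whether one is needed in Theorem \ref{thm_bound}.

The two further hypotheses of Theorem \ref{thm_char} come from the method. The condition on $p$ is used in the Lie algebra arguments of Section 5, and in Section 6 to ensure that covers with a given branch divisor do not vary. For twisted groups the obstacle is Step 1 of Proposition \ref{prop_alg}. In $SU(3,q)$, for example, $W_L$ is trivial while $\cN$ is a coset of a subgroup of order $3$, so the distribution of types does not determine the monodromy group. We expect that both hypotheses can be removed.

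\begin{conjecture}
Let $G$ be any finite group of Lie type, with $q$ sufficiently large in terms of the rank, acting on the cosets of a parabolic subgroup $P$. Then every intersecting family of size $|P|$ is a coset of a parabolic subgroup associated with $P$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{CK} P. J. Cameron and C. Y. Ku, Intersecting families of permutations, \emph{European J. Combin.} 24 (2003).

\bibitem{De} P. Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52 (1980).

\bibitem{DL} P. Deligne and G. Lusztig, Representations of reductive groups over finite fields, \emph{Ann. of Math.} 103 (1976).

\bibitem{DF} M. Deza and P. Frankl, On the maximum number of permutations with given maximal or minimal distance, \emph{J. Combin. Theory Ser. A} 22 (1977).

\bibitem{DM} F. Digne and J. Michel, \emph{Representations of Finite Groups of Lie Type}, Cambridge University Press, 1991.

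\bibitem{DKK} J. Draisma, H. Kraft and J. Kuttler, Nilpotent subspaces of maximal dimension in semisimple Lie algebras, \emph{Compos. Math.} 142 (2006).

\bibitem{Ellis} D. Ellis, A proof of the Cameron-Ku conjecture, \emph{J. London Math. Soc.} 85 (2012).

\bibitem{EFP} D. Ellis, E. Friedgut and H. Pilpel, Intersecting families of permutations, \emph{J. Amer. Math. Soc.} 24 (2011).

\bibitem{ekr} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 12 (1961).

\bibitem{ES} A. Ernst and K.-U. Schmidt, Intersection theorems for finite general linear groups, arXiv:2205.08456.

\bibitem{Geck} M. Geck, On the average values of the irreducible characters of finite groups of Lie type on geometric unipotent classes, \emph{Doc. Math.} 1 (1996).

\bibitem{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie, \emph{Publ. Math. IH\'ES} 28 (1966).

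\bibitem{Kar} A. A. Karatsuba, The distribution of values of Dirichlet characters on additive sequences, \emph{Soviet Math. Dokl.} 44 (1992).

\bibitem{KL} N. M. Katz and S. Lang, Finiteness theorems in geometric classfield theory, \emph{Enseign. Math.} 27 (1981).

\bibitem{LM} B. Larose and C. Malvenuto, Stable sets of maximal size in Kneser-type graphs, \emph{European J. Combin.} 25 (2004).

\bibitem{LPSX} L. Long, R. Plaza, P. Sin and Q. Xiang, Characterization of intersecting families of maximum size in $PSL(2,q)$, arXiv:1608.07304.

\bibitem{MT} G. Malle and D. Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge University Press, 2011.

\bibitem{MSin} K. Meagher and P. Sin, All $2$-transitive groups have the EKR-module property, arXiv:1911.11252.

\bibitem{MS1} K. Meagher and P. Spiga, An Erd\H{o}s-Ko-Rado theorem for the derangement graph of $PGL(2,q)$ acting on the projective line, \emph{J. Combin. Theory Ser. A} 118 (2011).

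\bibitem{MS2} K. Meagher and P. Spiga, An Erd\H{o}s-Ko-Rado theorem for the derangement graph of $PGL(3,q)$ acting on the projective plane, arXiv:1310.2571.

\bibitem{MST} K. Meagher, P. Spiga and P. H. Tiep, An Erd\H{o}s-Ko-Rado theorem for finite $2$-transitive groups, arXiv:1507.06450.

\bibitem{Or} F. Orgogozo, Alt\'erations et groupe fondamental premier \`a $p$, \emph{Bull. Soc. Math. France} 131 (2003).

\bibitem{Plaza} R. Plaza, Stability for intersecting families in $PGL(2,q)$, \emph{Electron. J. Combin.} 22 (2015).

\bibitem{Ro} M. Rosenlicht, Toroidal algebraic groups, \emph{Proc. Amer. Math. Soc.} 12 (1961).

\bibitem{dSP} C. de Seguins Pazzis, Spaces of triangularizable matrices (II): Finite fields with odd characteristic, arXiv:2509.03716.

\bibitem{Spiga} P. Spiga, The Erd\H{o}s-Ko-Rado theorem for the derangement graph of the projective general linear group acting on the projective space, \emph{J. Combin. Theory Ser. A} 166 (2019).

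\bibitem{Xu} J. Xu, Stratification for multiplicative character sums, arXiv:1709.01663.

\end{thebibliography}

\end{document}
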